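# Power-law statistics of a single trapped ion in a buffer gas: exact exponents for light atoms and at high density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an ion in a linear Paul trap through a Langevin equation whose noise is the sequence of atom-ion collisions. The equation is three-dimensional and holds for any atom-to-ion mass ratio $\mu$. We prove that every steady state has an energy tail $E^{-\nu}$, with a finite exponent independent of temperature and excess micromotion. We then determine $\nu$ in two limits. For light atoms in a nonresonant trap with small $q$, the product $\mu\nu$ converges to the root of an explicit Bessel-function equation, close to $2.69$ for an elongated trap. When friction overdamps the secular motion, $\nu$ follows from a one-dimensional eigenvalue problem for every $\mu$. It is always positive, so the critical mass ratio disappears in this limit.

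## I. Introduction

Hybrid atom-ion experiments rely on collisions with a neutral gas to cool a trapped ion. Each collision also lets the ion exchange energy with the radio-frequency (rf) field [1]. The ion therefore does not thermalize, and its energy distribution develops a power-law tail [2,3]. The exponent of this tail governs ion loss and decides whether the mean energy is finite.

Londoño, Madroñero and Pérez-Ríos [4], building on Ref. [5], replaced the gas by friction and Gaussian noise. They obtained the ion's energy and phase-space distribution, including excess micromotion. Their distribution is Gaussian at each rf phase, and they found that it misses the power law, which restricts their method to light atoms.

What is known about the exponent comes from simulations [2,6–8] and from scalar models. Chen, Sullivan and Hudson [9] found the mean energy in three dimensions and the exponent in a one-dimensional model. They noted that the three-dimensional exponent requires products of random matrices, and left it open. Rouse and Willitsch [10] derived a Tsallis law by approximating the energy as a scalar multiplicative process. Simulations at low density show that the steady state is lost above $\mu\approx2.17$ [6], unless the gas is localized or a higher multipole trap is used [7].

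This work keeps the stochastic formulation of Ref. [4] but uses the collisions themselves as the noise. To our knowledge, it gives the first exact limiting laws for the three-dimensional exponent. Section II presents the model and its steady state. Sections III and IV treat light atoms and high density. Section V compares with published estimates, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Collisional Langevin model

### A. Equation of motion

Between collisions, an ion of mass $m$ obeys

$$
\ddot r_j+k_j(t)r_j=\frac{F_{{\rm mm},j}(t)}{m},\qquad k_j=\frac{\Omega^2}{4}\,[a_j+2q\sigma_j\cos\Omega t]. \tag{1}
$$

Here $\sigma={\rm diag}(1,-1,0)$, $q>0$ and $a_x+a_y=-a_z<0$. Each axis lies strictly inside a Mathieu stability region. The excess-micromotion force $F_{\rm mm}$ is bounded and has period $\tau=2\pi/\Omega$.

Collisions occur at the times of a Poisson process with the Langevin rate $\Gamma$. They act as

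$$
\mathbf v\to\mathbf v+\varepsilon(R-1)(\mathbf v-\mathbf u),\qquad \varepsilon=\frac{\mu}{1+\mu}. \tag{2}
$$

The rotation $R$ is uniform on $SO(3)$, and the atomic velocity $\mathbf u$ is Maxwellian at a temperature $T>0$. Both are drawn independently at each collision. This is the standard collision model [2,9,10]. Since $\langle R\rangle=0$, the mean trajectory obeys the damped Mathieu equation of Ref. [4], with friction rate $\gamma=\varepsilon\Gamma$.

We describe the trap geometry by the numbers

$$
h_j=\sigma_j^2+\frac{\Omega^2a_j}{4\omega_p^2},\qquad \omega_p^2=\frac{q^2\Omega^4}{8(\Omega^2+\gamma^2)},\qquad h=\min(h_x,h_y). \tag{3}
$$

Here $\omega_p$ is the pseudopotential frequency with its known damping correction [11]. We have $h_x+h_y+h_z=2$, and an elongated, nearly symmetric trap has $h\to1$.

### B. Steady state

Let $Z=(\mathbf r,\mathbf v)$, and let $M(t)$ be the random $6\times6$ propagator obtained by setting $\mathbf u=0$ and $F_{\rm mm}=0$. Its moment Lyapunov exponent [12] is

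$$
\Lambda(s)=\lim_{t\to\infty}\frac1t\ln\big\langle\|M(t)\|^{2s}\big\rangle,\qquad s\ge0. \tag{4}
$$

For $\mathbf u=0$ a collision cannot increase $|\mathbf v|$, so $\|M(t)\|\le e^{Ct}$. Hence $\Lambda$ is finite and convex, with $\Lambda(0)=0$. Throughout, $c$ and $C$ denote positive constants. A steady state means a $\tau$-periodic probability distribution of $Z$.

**Result 1.**

(a) *A steady state exists if and only if $\Lambda(s)<0$ for some $s>0$. It is then unique.*

(b) *In that case $\Lambda$ has exactly one positive zero $\nu<\infty$. At each rf phase, every positive-definite quadratic energy $\mathcal E(Z)$ satisfies*

$$
{\rm Prob}(\mathcal E>E)\sim C\,E^{-\nu},\qquad E\to\infty. \tag{5}
$$

(c) *For a fixed trap and fixed $\Gamma$, there is no steady state if $\mu$ is large enough.*

The proof is in Appendix A. Since $M$ involves neither $T$ nor $F_{\rm mm}$, neither does $\nu$.

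To locate $\nu$, we use the generator of the homogeneous motion,

$$
\mathcal L=\partial_t+\mathbf v\cdot\nabla_r-\sum_jk_jr_j\partial_{v_j}+\mathcal C,\qquad 
\mathcal Cf=\Gamma\big\langle f(\mathbf v+\varepsilon(R-1)\mathbf v)-f(\mathbf v)\big\rangle .
$$

Let $f(t,Z)$ be $\tau$-periodic, homogeneous of degree $2s$ in $Z$, and continuously differentiable for $Z\ne0$. Integrating $d\langle f\rangle/dt=\langle\mathcal Lf\rangle$ gives two criteria:

$$
f>0\ \text{ and }\ \mathcal Lf\le-cf\quad\Longrightarrow\quad\Lambda(s)<0, \tag{6}
$$

$$
f(0,\cdot)>0\text{ somewhere and }\ \mathcal Lf\ge cf\quad\Longrightarrow\quad\Lambda(s)>0. \tag{7}
$$

We construct such functions by the perturbed test function method [13].

## III. Light-atom bath

In this section the trap is fixed, and $\mu\to0$ with $\gamma\to0$. This includes any fixed collision rate. The $h_j$ are evaluated at $\gamma=0$.

### A. Dynamics of the ion

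Without collisions, each axis has a Courant–Snyder invariant [14],

$$
J_j=\frac{r_j^2+(\alpha_jr_j+\beta_jv_j)^2}{2\beta_j},\qquad \alpha_j=-\frac{\dot\beta_j}{2}.
$$

The function $\beta_j(t)>0$ is periodic, and the secular frequency is $\omega_j=\overline{1/\beta_j}$. A bar denotes the average over one rf period. Put $N=\sum_j\omega_jJ_j$ and

$$
\xi_j+i\eta_j=\sqrt{\frac{\omega_j}{\beta_jN}}\,\big[r_j+i(\alpha_jr_j+\beta_jv_j)\big]=\sqrt{2\theta_j}\,e^{i\varphi_j}.
$$

The energy fractions $\theta_j\ge0$ sum to one. They are constant between collisions, while $\dot\varphi_j=-1/\beta_j$.

A collision changes $\ln N$ by $\varepsilon\nabla_v\ln N\cdot(R-1)\mathbf v+O(\varepsilon^2)$. For fixed $w>0$, uniformly in $(t,Z)$, it follows that

$$
\Big\langle\Big(\frac{N'}{N}\Big)^{w/\varepsilon}\Big\rangle\longrightarrow\Phi=\big\langle e^{\mathbf p\cdot(R-1)\mathbf V}\big\rangle=e^{-\mathbf p\cdot\mathbf V}\,\frac{\sinh(|\mathbf p||\mathbf V|)}{|\mathbf p||\mathbf V|}, \tag{8}
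$$

where

$$
p_j=w\ell_j\eta_j,\qquad V_j=\frac{\eta_j-\alpha_j\xi_j}{\ell_j},\qquad \ell_j=\sqrt{\omega_j\beta_j}.
$$

Let $\Phi_{t'}$ be the value of $\Phi$ after a collision-free flight of duration $t'$. For a fixed $L$, take

$$
f=N^{w/\varepsilon}e^{\Gamma\chi},\qquad \chi=\int_0^L\Big(1-\frac{t'}L\Big)\Phi_{t'}\,dt'.
$$

The function $\chi$ is smooth and homogeneous of degree zero. A collision therefore changes $\Gamma\chi$ by $O(\gamma)=o(1)$. Along the free motion, $\dot\chi=-\Phi+L^{-1}\int_0^L\Phi_{t'}dt'$. Hence, uniformly,

$$
\frac{\mathcal Lf}{\Gamma f}=\frac1L\int_0^L\Phi_{t'}\,dt'-1+o(1). \tag{9}
$$

Call the trap *nonresonant* if $\omega_x,\omega_y,\omega_z,\Omega$ are rationally independent. By Weyl's equidistribution theorem, the time average in Eq. (9) then converges uniformly as $L\to\infty$. Its limit is the average of $\Phi$ over $t$ and over independent uniform phases $\varphi_j$, which we write as $1+H(w,\theta)$. Equation (6) gives

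$$
\max_\theta H(w,\theta)<0\quad\Longrightarrow\quad \nu>w/\varepsilon\ \text{ for small }\mu. \tag{10}
$$

### B. Tail exponent

Suppose all the energy lies on axis $j$. Then $\mathbf p\cdot\mathbf V=w[1-(1+\alpha_j^2)^{1/2}\cos\psi]$ with $\psi$ uniform, and $1-R_{jj}$ is uniform on $[0,2]$. Thus $H$ reduces to

$$
H_j(w)=\frac1{2w}\int_0^{2w}e^{-y}\;\overline{I_0\Big(y\sqrt{1+\alpha_j^2}\Big)}\,dy-1, \tag{11}
$$

where $I_0$ is the modified Bessel function. This function is strictly convex, with $H_j(0)=0$ and $H_j'(0)=-1$.

On the $z$ axis, $\alpha_z=0$ and $H_z<0$. On a radial axis $\alpha_j\not\equiv0$, because a constant $\beta_j$ would require a constant $k_j$. Then $H_j\to\infty$, and $H_j$ has a unique positive zero $\kappa_j$.

**Result 2.**

(a) *In every stable trap a steady state exists for small $\mu$, and $\liminf\mu\nu>0$. If $\omega_j/\Omega$ is irrational for a radial axis $j$, then $\limsup\mu\nu\le\kappa_j$.*

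(b) *For every $h_0>0$ there is $q_0>0$ such that, in every nonresonant trap with $h\ge h_0$ and $q<q_0$,*

$$
\lim_{\mu\to0}\mu\nu=\kappa\equiv\min(\kappa_x,\kappa_y). \tag{12}
$$

*Proof.* For small $w$,

$$
\Phi=1-w\sum_j\theta_j(1-\cos2\varphi_j-\alpha_j\sin2\varphi_j)+O(w^2).
$$

Stability gives $2\omega_j\notin\Omega\mathbb Z$, so the oscillating terms average to zero uniformly along orbits. Equation (9) is then negative for small $w$ and large $L$. With Eq. (6), this proves the first statement in (a).

For the upper bound, condition on the collision times and on all the entries $R_{jj}$. Conjugation by a half-turn about axis $j$ preserves $R_{jj}$ and the law of $R$. It reverses the other entries of row and column $j$, so these have conditional mean zero.

The conditional mean of $M(t)$ is therefore block diagonal. Its block for axis $j$ is the propagator of a one-dimensional process with collisions $v_j\to[1-\varepsilon(1-R_{jj})]v_j$. By Jensen's inequality, $\Lambda(s)$ is at least the exponent of that process when $2s\ge1$.

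Equation (9) applies to this process as well, and its right side tends to $H_j(w)$ when $\omega_j/\Omega$ is irrational. For $w>\kappa_j$, Eq. (7) gives $\Lambda(w/\varepsilon)>0$ at small $\mu$. This completes (a).

Under the conditions of (b), Appendix B shows that $H(\kappa,\theta)$ is largest when all the energy lies on one axis. Hence $H(\kappa,\theta)\le0$ for all $\theta$. Since $H$ is strictly convex in $w$ and vanishes at $w=0$, it is negative for $0<w<\kappa$. Equation (10) gives the matching lower bound. ∎

Equation (12) is exact at finite $q<q_0$. As $q\to0$, the radial Floquet solutions are $e^{i\omega_jt}[1\pm\frac q2\cos\Omega t+O(q^2)]$, which gives

$$
\ell_j=1+O(q),\qquad \alpha_j=\pm\sqrt{2/h_j}\,\sin\Omega t+O(q). \tag{13}
$$

In that limit $\kappa$ solves

$$
\int_0^{2\kappa}e^{-y}\;\overline{I_0\Big(y\sqrt{1+\tfrac2h\sin^2\Omega t}\Big)}\,dy=2\kappa. \tag{14}
$$

The root increases with $h$ and reaches $\kappa\simeq2.69$ at $h=1$ (Appendix B).

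## IV. High-density bath

Now let $\mu$ be arbitrary. We fix $\Gamma$, $\Omega$ and $h_x,h_y,h_z>0$, and let $q\to0$, so that $a_j\propto q^2$. Then $\gamma/\omega_p\to\infty$, and the gas overdamps the secular motion. The ratio $\Gamma/\Omega$ is unrestricted. The bare trap is stable for small $q$, since $1+2a_j/q^2\ge\min(1,h_j)>0$ on the radial axes.

### A. Dynamics of the ion

Let $\mathbf v_0=-\frac12q\Omega\sin(\Omega t)\,\sigma\mathbf r$ be the free micromotion velocity. Split the generator as $\mathcal L=\mathcal L_0+\mathcal L_1$, with

$$
\mathcal L_0=\partial_t+\partial_t\mathbf v_0\cdot\nabla_v+\mathcal C,\qquad 
\mathcal L_1=\mathbf v\cdot\nabla_r-\frac{\Omega^2}4\sum_ja_jr_j\partial_{v_j}.
$$

On polynomials in $(\mathbf v,q)$, the operator $\mathcal L_0$ preserves the total degree and $\mathcal L_1$ raises it by one.

Under $\mathcal L_0$ the position is frozen. The periodic mean velocity $\mathbf v_1$ and covariance $\Sigma$ satisfy

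$$
\dot{\mathbf v}_1=\dot{\mathbf v}_0-\gamma\mathbf v_1,\qquad 
\dot\Sigma=-\gamma(2-\varepsilon)\Sigma+\gamma\varepsilon\Big[\mathbf v_1\mathbf v_1^{T}+\frac{|\mathbf v_1|^2+{\rm tr}\,\Sigma}{3}\,1\Big].
$$

Write $\mathbf v_i=b_i(t)\sigma\mathbf r$ for $i=0,1$. The first equation gives $\overline{b_0b_1}=\overline{b_1^2}=\omega_p^2$. The averaged trace of the second gives ${\rm tr}\,\overline\Sigma=\mu\omega_p^2\rho^2$, where $\rho^2=x^2+y^2$. Therefore

$$
\overline\Sigma=\omega_p^2\big[A\rho^2\,1+B(\sigma\mathbf r)(\sigma\mathbf r)^T\big],\qquad 
A=\frac{\mu(1+\mu)}{3(2+\mu)},\quad B=\frac{\mu}{2+\mu}. \tag{15}
$$

This is the rf counterpart of Wannier's field-heating formula [15].

Let $F(\mathbf r)$ be smooth for $\mathbf r\neq0$ and homogeneous of degree $2s$. The function $f_1=\gamma^{-1}(\mathbf v-\mathbf v_0)\cdot\nabla F$ solves $\mathcal L_0f_1=-\mathcal L_1F$. Averaging $\mathcal L_1f_1$ over one period with the moments above gives $(\omega_p^2/\gamma)\mathcal GF$, where

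$$
\mathcal G=-\sum_jh_jr_j\partial_j+A\rho^2\nabla^2+B\,(x^2\partial_x^2-2xy\,\partial_x\partial_y+y^2\partial_y^2). \tag{16}
$$

On linear and quadratic forms in $\mathbf v$, the operator $\mathcal C$ has the negative eigenvalues $-\gamma$, $-2\gamma(1-\varepsilon)$ and $-\gamma(2-\varepsilon)$. We can therefore solve

$$
\mathcal L_0f_2=-\mathcal L_1f_1+\frac{\omega_p^2}{\gamma}\mathcal GF
$$

with periodic coefficients, starting from the part quadratic in $\mathbf v$. The part independent of $\mathbf v$ is solvable because the mean has been subtracted. The solution $f_2$ has degree two in $(\mathbf v,q)$ and is homogeneous of degree $2s$ in $Z$. We obtain the exact identity

$$
\mathcal L(F+f_1+f_2)=\frac{\omega_p^2}{\gamma}\,\mathcal GF+\mathcal L_1f_2, \tag{17}
$$

whose last term is cubic in $(\mathbf v,q)$. The operator $\mathcal G$ generates an overdamped Langevin equation with multiplicative noise, which is the ingredient absent from Ref. [4].

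### B. Tail exponent

The radial motion under $\mathcal G$ is closed. In polar coordinates, $\mathcal G[\rho^{2s}g(\vartheta)]=\rho^{2s}\mathcal G_sg$, with

$$
\mathcal G_s=A(\partial_\vartheta^2+4s^2)+B\mathcal V_s^2-d\,\mathcal V_s-2s(h_{\rm m}+B),\qquad 
\mathcal V_s=2s\cos2\vartheta-\sin2\vartheta\,\partial_\vartheta. \tag{18}
$$

Here $h_{\rm m}=(h_x+h_y)/2$ and $d=(h_x-h_y)/2$.

This operator is uniformly elliptic on the circle. It has a simple principal eigenvalue $e(s)$, analytic in $s$, with a positive eigenfunction. Since $e(s)$ is the growth rate of $\langle\rho^{2s}\rangle$ under $\mathcal G$, it is convex, and $e(0)=0$.

**Result 3.** *For every mass ratio $\mu>0$, the function $e(s)$ has a unique positive zero $\nu_\infty$. The full model (1)–(2) has a steady state for all sufficiently small $q$, and $\nu\to\nu_\infty$ as $q\to0$. Moreover,*

$$
\nu_\infty\sim\frac{3h}{4\mu}\quad(\mu\to0),\qquad \nu_\infty\sim\frac{3h_{\rm m}}{2\mu}\quad(\mu\to\infty). \tag{19}
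$$

*Whenever $\mu(5+2\mu)\le3h(2+\mu)$,*

$$
\frac{3}{2(4+\mu)}\ \le\ \nu_\infty-\frac{3h(2+\mu)}{2\mu(4+\mu)}\ \le\ \frac12 . \tag{20}
$$

*Proof.* Acting on a constant gives $\mathcal G_s1=2sU_s$, where

$$
U_s=2s(A+B\cos^22\vartheta)-B\cos4\vartheta-h_{\rm m}-d\cos2\vartheta .
$$

Hence $2s\min U_s\le e(s)\le2s\max U_s$, and $e(s)\to\infty$.

With $X=\cos2\vartheta$, the stationary density of $\mathcal G_0$ is

$$
P(\vartheta)\propto\frac1{\sqrt{A+B-BX^2}}\exp\Big[-\frac d2\int_0^X\frac{dX'}{A+B-BX'^2}\Big].
$$

First-order perturbation theory gives Khasminskii's formula [12], $e'(0)=2\int U_0P\,d\vartheta$.

The part of $P$ that is even in $X$ increases with $X^2$. So does $\cos4\vartheta=2X^2-1$, which has zero mean for uniform $\vartheta$. Two increasing functions of the same variable are positively correlated, so $\int P\cos4\vartheta\,d\vartheta\ge0$. Since $h_{\rm m}+d\cos2\vartheta\ge h$,

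$$
e'(0)\le-2h<0\qquad\text{for every }\mu. \tag{21}
$$

Convexity now gives the unique zero $\nu_\infty>0$.

Appendix C shows that, for each fixed positive $s\ne\nu_\infty$, $\Lambda(s)$ has the sign of $e(s)$ when $q$ is small. With Result 1, this proves the existence of the steady state and the convergence of $\nu$.

For $s\ge1$ we have $U_s\le2s(A+B)-B-h$. Choose $x$ as the softer radial axis, so that $h_x=h$. Then also

$$
\mathcal G|x|^{2s}\ge2s\,[(2s-1)(A+B)-h]\,|x|^{2s},
$$

which bounds $e(s)$ from below by the same coefficient. If $h\ge2A+B$, these two bounds give

$$
\frac{h+B}{2(A+B)}\le\nu_\infty\le\frac{h+A+B}{2(A+B)}.
$$

This is Eq. (20), and it implies the first limit in Eq. (19).

For $\mu\to\infty$, put $s=s'/A$ with $s'$ fixed. Take $g=1+(2s/A)g_1$, where $g_1$ has zero mean and $g_1''=B\cos4\vartheta+d\cos2\vartheta$. Then $g>0$ and

$$
\mathcal G_sg=2s\,[2s'-h_{\rm m}+O(1/A)].
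$$

Hence $A\nu_\infty\to h_{\rm m}/2$. Since $A\sim\mu/3$, the second limit follows. ∎

Equation (21) has a simple origin. Only the isotropic part $A$ of the collisional noise grows without bound with $\mu$. In a linear trap the rf field acts in a plane, where $\ln\rho$ is harmonic. Isotropic noise therefore broadens the distribution of $\ln\rho$ without shifting its mean.

## V. Comparison with earlier estimates

DeVoe [2] fitted the position distribution to a tail $x^{-2n}$ and found $n\approx2/\mu$. In our notation, $\nu=n-\frac12$. Chen *et al.* [9] suggested doubling their one-dimensional exponent, which gives $\nu\approx3.34/\mu-1.34$. For an elongated nonresonant trap with small $q$, Result 2 fixes the leading coefficient at $2.69$, between these two estimates.

Zipkes *et al.* [6] remarked that their simulated tails grew when collisions became frequent. Results 2 and 3 quantify this effect for light atoms. Between weak and strong damping, the coefficient falls from $2.69$ to $3/4$.

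For heavy atoms the effect reverses. The steady state disappears near $\mu=2.17$ in the low-density simulations [6], whereas $\nu_\infty>0$ for all $\mu$. This is consistent with Result 1(c): at each $q$ sufficiently heavy atoms destroy the steady state, but any given mass ratio has one when $q$ is small enough. For $\nu\le1$ that state has infinite mean energy.

The threshold $\nu=1$ provides an independent check. If $h_x=h_y$, then $U_1=2A+B-h$ is constant, so $\nu_\infty=1$ exactly when $2A+B=h$. For $h\to1$ this gives $\mu=(\sqrt{13}-1)/2$. The mean-energy threshold of Ref. [9], their Eq. (16), has the same value at small $q$.

## VI. Conclusions

Using the collisions as the noise extends the Langevin description of a trapped ion to every mass ratio. Every steady state then has a power-law tail. For light atoms in a nonresonant trap with small $q$, a single radial mode sets the exponent through Eqs. (11) and (12). At high density the exponent follows from Eq. (18), and a homogeneous gas of atoms of any given mass supports a steady state once $q$ is small enough.

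The results concern classical, instantaneous, independent collisions in a trap of unlimited depth. The smallness conditions on $q$ are not explicit. In resonant traps, including those with $\omega_x=\omega_y$ exactly, we obtain only the bounds of Result 2(a) at weak damping. The value of $\nu$ in the crossover $\gamma\sim\omega_p$ remains open.

## Appendix A: Existence and tail of the steady state

Sampled once per period, the motion is $Z_{n+1}=M_{n+1}Z_n+Y_{n+1}$, with independent, identically distributed pairs $(M_n,Y_n)$. The arguments below apply at any sampling phase.

Let $\lambda=\lim t^{-1}\langle\ln\|M(t)\|\rangle$. Let $G$ be the Zariski closure of the semigroup generated by the support of $M=M(\tau)$; it is a group. We use three published results.

1. **Bougerol and Picard [16].** Suppose the logarithmic moments are finite and no proper affine subspace is invariant. Then a stationary law exists if and only if $\lambda<0$, and it is unique.

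2. **Guivarc'h and Le Page [17, Theorem C], extending Kesten [18].** Suppose $G$ is strongly irreducible and contains a matrix with a simple dominant eigenvalue. Suppose the affine maps have no common fixed point, $\lambda<0$, and $\Lambda(\nu)=0$ with $\nu>0$. For bounded $\|M\|$, their moment conditions hold if $\langle\|M^{-1}\|^{1/2}\rangle<\infty$ and $Y$ has all moments. The stationary law is then asymptotically homogeneous of index $2\nu$ at infinity, with a nonzero limit measure. This gives Eq. (5).

3. **Furstenberg, and Furstenberg and Kifer [19].** If $G$ is noncompact, strongly irreducible and has unit determinants, and $\ln\|M\|$ is integrable, then $\lambda>0$. Also, $\lambda$ is continuous at an irreducible law under weak convergence with uniformly integrable $\ln^+\|M^{\pm1}\|$.

*Moments and fixed points.* The norm $\|M\|$ is bounded, and $Y$ has all moments. The normal matrix $P_R=1-\varepsilon+\varepsilon R$ has singular values at least $|\cos(\phi/2)|$, where $\phi$ is the rotation angle. Since $\phi$ has a bounded density, $\langle\|P_R^{-1}\|^{1/2}\rangle<\infty$. The number of collisions is Poissonian, so the same holds for $M^{-1}$. There is no common fixed point, because the outcome of a single collision depends on $\mathbf u$.

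*The group.* Let $U(t)$ be the collision-free propagator, and let $K={\rm diag}(k_j)$. Comparing periods with one collision and with none shows that $G$ contains $U(t)^{-1}{\rm diag}(1,P_R)U(t)$ for $0<t<\tau$ and $R$ near $1$.

The curves $P_R$ through $R=1$ have all antisymmetric matrices as tangents. The products $P_{R^{-1}}P_R$ contract an arbitrary plane by a continuously variable factor. Their generators are the rank-two projectors, which span the symmetric matrices. Hence the Lie algebra of $G$ contains $U(t)^{-1}{\rm diag}(0,S)U(t)$ for every $3\times3$ matrix $S$.

Differentiate at a time $t_0$ where $K$ is invertible, and conjugate by $U(t_0)$. The conjugated algebra contains

$$
\begin{pmatrix}0&0\\0&S\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&S\\SK&0\end{pmatrix}. \tag{A1}
$$

Commuting with ${\rm diag}(0,1)$ separates the two off-diagonal blocks, and their commutators supply the remaining block. Thus $G=GL_6(\mathbb R)$. All the irreducibility and eigenvalue hypotheses follow.

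*Part (a).* Jensen's inequality gives $\Lambda(s)\ge2s\lambda$. Conversely, if $\lambda<0$, choose $n$ with $\langle\ln\|M(n\tau)\|\rangle<0$. Then $\langle\|M(n\tau)\|^{2s}\rangle<1$ for small $s$, and submultiplicativity gives $\Lambda(s)<0$. Item 1 now proves (a).

*Part (b).* By convexity and item 2, it suffices to show that $\Lambda(s)>0$ for large $s$.

Since $k_x+k_y<0$, some radial $k_j$ is negative on an interval $[0,t_1]$. A particle released from rest on that axis at either end of the interval moves outward, whether it is propagated forward or backward to the other end. By stability, $U(n\tau)$ is arbitrarily close to the identity for suitable $n$.

Let $\Pi$ be the map that sets $\mathbf v=0$. For such an $n$, the matrix

$$
Q_0=\Pi\,U(n\tau)\,U(t_1)^{-1}\,\Pi\,U(t_1)
$$

has an eigenvalue greater than one, with eigenvector along $r_j$.

Consider the event that many collisions occur just before $t_1$ and just before $n\tau$, and none elsewhere. It has a probability $p_*>0$. Since $\langle P_R\rangle=1-\varepsilon$, the conditional mean $Q$ of $M(n\tau)$ can be made as close to $Q_0$ as desired. Its spectral radius $r_Q$ then exceeds one. For $2s\ge1$, independence and Jensen's inequality give

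$$
\big\langle\|M(ln\tau)\|^{2s}\big\rangle\ge p_*^{\,l}\,\|Q^l\|^{2s}\ge\big(p_*r_Q^{2s}\big)^l,\qquad l=1,2,\dots
$$

Hence $\Lambda(s)>0$ for large $s$.

*Part (c).* At $\varepsilon=1$ we have $\det M=1$, and the preceding argument shows that $G$ is noncompact. Equation (A1) still holds for antisymmetric $S$.

An invariant subspace containing a vector with $\mathbf v\ne0$ contains all velocity directions, and hence all position directions. An invariant subspace of pure positions must satisfy $SK\mathbf r=0$ for all antisymmetric $S$, so it is zero. The Lie algebra thus acts irreducibly, and $G$ is strongly irreducible.

For $\varepsilon\ge3/4$ we have $\|P_R^{-1}\|\le2$, which gives uniform integrability. By item 3, $\lambda>0$ at $\varepsilon=1$ and nearby. Item 1 then excludes a steady state.

## Appendix B: A single axis maximizes $H$

Let $H^0$ be the function $H$ evaluated with the limiting values in Eq. (13), together with $\ell_z=1$ and $\alpha_z=0$.

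*Reduction to equal $\alpha_j$.* By Eq. (8), $\Phi$ is convex in $\mathbf V$ at fixed $\mathbf p$. The reflection $\xi_j\to-\xi_j$ preserves both $\mathbf p$ and the phase average. That average is therefore even and convex in each $\alpha_j$. It cannot decrease if all three $\alpha_j$ are replaced by $\alpha=\sqrt{2/h}\,\sin\Omega t$.

*The phase average.* After this replacement, put $\zeta=\sum_j\theta_je^{2i\varphi_j}$, $\varrho=|\zeta|\le1$ and $b=\sqrt{1+\alpha^2}$. We have

$$
|\xi|^2=1+{\rm Re}\,\zeta,\qquad |\eta|^2=1-{\rm Re}\,\zeta,\qquad \xi\cdot\eta={\rm Im}\,\zeta .
$$

It follows that

$$
\eta\cdot\mathbf V=1-b\varrho\cos\psi,\qquad |\eta|^2|\mathbf V|^2-(\eta\cdot\mathbf V)^2=\alpha^2(1-\varrho^2).
$$

The angle $\psi$ is uniform and independent of $\varrho$, because a common shift of the phases preserves their law.

The Laplace transform of $w\Phi$ with respect to $w$, at a large argument $X$, is

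$$
\frac1{X^2+2X(1-b\varrho\cos\psi)-\alpha^2(1-\varrho^2)}.
$$

Put $b_\pm=b\pm1$. At $\psi=0$ the denominator equals $[X-b_-(1+\varrho)][X+b_+(1-\varrho)]$. At $\psi=\pi$ it is the same with $\varrho\to-\varrho$. The $\psi$-average of the transform is the inverse square root of the product of these two values, which regroups as

$$
\big[(X-b_-)^2-b_-^2\varrho^2\big]^{-1/2}\,\big[(X+b_+)^2-b_+^2\varrho^2\big]^{-1/2}.
$$

Inverting the transform gives

$$
\langle\Phi\rangle_\psi=\int_0^1e^{wb_-u-wb_+(1-u)}\,I_0(w\varrho b_-u)\,I_0\big(w\varrho b_+(1-u)\big)\,du. \tag{B1}
$$

This is a power series in $\varrho^2$ with nonnegative coefficients. The coefficient of $\varrho^2$ is strictly positive, since $b_+\ge2$. Also $\langle\varrho^2\rangle=\sum_j\theta_j^2$. Averaging over $t$ therefore yields

$$
H^0(w,\theta)\le H^0_*(w)-c\Big(1-\sum_j\theta_j^2\Big), \tag{B2}
$$

where $H^0_*$ is the value with all the energy on the softer radial axis.

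*Finite $q$.* Suppose there were traps with $q\to0$ and $h\ge h_0$ for which $H(\kappa,\cdot)$ had a maximum at a point $\theta^{(q)}$ that is not a vertex of the simplex. Pass to a subsequence along which the $h_j$ and $\theta^{(q)}$ converge. Then $\kappa$ converges to the positive root of Eq. (14).

The function $\Phi$ is entire in $\mathbf p\cdot\mathbf V$ and $|\mathbf p|^2|\mathbf V|^2$, which are polynomials in $\theta$. Hence $H\to H^0$ together with its first derivatives in $\theta$.

The limit of $\theta^{(q)}$ maximizes $H^0$. By Eq. (B2) it is a vertex $\theta^*$, and $H^0(\theta)\le H^0(\theta^*)-c|\theta-\theta^*|$ nearby. Convergence of the derivatives then gives $H(\kappa,\theta^{(q)})<H(\kappa,\theta^*)$ for small $q$. This is a contradiction.

*The constant.* For $h=1$, expanding $I_0$ turns Eq. (14) into

$$
\sum_{n\ge0}\binom{2n}{n}\frac{m_n}{4^n}\;e^{-2\kappa}\sum_{l>2n}\frac{(2\kappa)^l}{l!}=2\kappa,\qquad 
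m_n=\overline{(2-\cos\Omega t)^n}=1,\ 2,\ \tfrac92,\ 11,\dots
$$

At $2\kappa=5.40$ the left side equals $5.418$, and its derivative with respect to $2\kappa$ is $2.42$. This gives $\kappa\simeq2.69$.

## Appendix C: Test functions at high density

Fix $s>0$ with $e=e(s)\ne0$, and let $\varsigma$ be the sign of $e$. Put $F_\perp=\rho^{2s}g$, where $g>0$ is the principal eigenfunction. We must extend $F_\perp$ smoothly across the trap axis and then control large velocities.

*The trap axis.* Let $\psi_0\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define

$$
F=\psi_0\Big(\frac{\rho}{\delta_1|\mathbf r|}\Big)F_\perp-\varsigma\,\delta_2|\mathbf r|^{2s}.
$$

In $\mathcal G$, each transverse derivative is accompanied by a factor of order $\rho$. On $|\mathbf r|=1$ the cutoff therefore produces an error $O(\delta_1^{2s})$, and

$$
\varsigma\,\mathcal GF=|e|F_\perp+\delta_2\,[2sh_z+O(\rho^2)]+O(\delta_1^{2s}).
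$$

The bracket is positive near the axis. Away from the axis, the first term dominates if $\delta_2$ is small. Choosing $\delta_2$ and then $\delta_1$ gives $\varsigma\,\mathcal GF\ge c$. If $e<0$, then $F>0$ everywhere. If $e>0$, then $F>0$ on the plane $z=0$.

*Large velocities.* Multiply $F+f_1+f_2$ by a smooth function of $|\mathbf v|/|\mathbf r|$ that equals $1$ below $1$ and $0$ above $2$. Call the product $\tilde f$.

Collisions preserve $\mathbf r$ and do not increase $|\mathbf v|$, so Eq. (17) holds for $\tilde f$ wherever $|\mathbf v|<|\mathbf r|$. On the rest of the sphere $|Z|=1$, $\mathcal L\tilde f$ is bounded and $|\mathbf v|\ge2^{-1/2}$. Thus, on the whole sphere and with constants independent of $q$,

$$
\varsigma\,\mathcal L\tilde f\ge cq^2-C(|\mathbf v|^3+q^3). \tag{C1}
$$

To absorb the error, introduce

$$
W=|\mathbf v|^3\,\big(|\mathbf v|^2+\delta_3^2|\mathbf r|^2\big)^{s-3/2}.
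$$

At fixed $\mathbf r$, we have $\partial\ln W/\partial\ln|\mathbf v|\ge\min(3,2s)$. A collision multiplies $|\mathbf v|$ by a factor that is almost surely below one, with a law that depends only on $\mu$. Hence $\mathcal CW\le-cW$, uniformly in $\delta_3$.

The transport term satisfies $|\mathbf v\cdot\nabla_rW|\le|s-\frac32|\,\delta_3W$, which is negligible for a small fixed $\delta_3$. The trap force contributes at most $Cq|\mathbf v|^2$ on the sphere. Young's inequality then gives

$$
\mathcal LW\le-c|\mathbf v|^3+Cq^3. \tag{C2}
$$

Set $f=\tilde f-\varsigma C_1W$. For $C_1$ large and then $q$ small, Eqs. (C1) and (C2) give $\varsigma\,\mathcal Lf\ge cq^2$ on the sphere, where $f$ is bounded.

If $e<0$, then $\tilde f>0$ near $\mathbf v=0$, and $C_1W$ dominates elsewhere. So $f>0$, and Eq. (6) gives $\Lambda(s)<0$. If $e>0$, then $f>0$ at $\mathbf v=0$, $z=0$, and Eq. (7) gives $\Lambda(s)>0$.

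## References

[1] F. G. Major and H. G. Dehmelt, Phys. Rev. **170**, 91 (1968).

[2] R. G. DeVoe, Phys. Rev. Lett. **102**, 063001 (2009).

[3] Z. Meir *et al.*, Phys. Rev. Lett. **117**, 243401 (2016).

[4] M. Londoño, J. Madroñero and J. Pérez-Ríos, arXiv:2205.08958 (2022).

[5] R. Blatt, P. Zoller, G. Holzmüller and I. Siemers, Z. Phys. D **4**, 121 (1986).

[6] C. Zipkes, L. Ratschbacher, C. Sias and M. Köhl, New J. Phys. **13**, 053020 (2011).

[7] B. Höltkemeier, P. Weckesser, H. López-Carrera and M. Weidemüller, Phys. Rev. Lett. **116**, 233003 (2016).

[8] M. Pinkas *et al.*, arXiv:1907.12815 (2019).

[9] K. Chen, S. T. Sullivan and E. R. Hudson, Phys. Rev. Lett. **112**, 143009 (2014); arXiv:1310.5190.

[10] I. Rouse and S. Willitsch, Phys. Rev. Lett. **118**, 143401 (2017); and arXiv:1804.03930 (2018).

[11] A. V. Tolmachev, I. V. Chernushevich, A. F. Dodonov and K. G. Standing, Nucl. Instrum. Methods B **124**, 112 (1997).

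[12] R. Z. Khasminskii, Theory Probab. Appl. **12**, 144 (1967); L. Arnold, SIAM J. Appl. Math. **44**, 793 (1984).

[13] G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, "Martingale approach to some limit theorems," Duke Turbulence Conference (1977); J. Feng and T. G. Kurtz, *Large Deviations for Stochastic Processes* (AMS, 2006).

[14] E. D. Courant and H. S. Snyder, Ann. Phys. **3**, 1 (1958).

[15] G. H. Wannier, Bell Syst. Tech. J. **32**, 170 (1953).

[16] P. Bougerol and N. Picard, Ann. Probab. **20**, 1714 (1992).

[17] Y. Guivarc'h and É. Le Page, Ann. Inst. H. Poincaré Probab. Stat. **52**, 503 (2016); arXiv:1204.6004.

[18] H. Kesten, Acta Math. **131**, 207 (1973).

[19] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963); H. Furstenberg and Y. Kifer, Israel J. Math. **46**, 12 (1983).
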